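\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\cH{{\mathcal H}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\tconv{tconv}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\FW{FW}
\DeclareMathOperator\CovDec{CovDec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tropical medians by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Com\u{a}neci and Joswig showed that the asymmetric tropical Fermat--Weber points form the central covector cell, and that they can be found by transportation.
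  A short proof from the definitions is given, based on one summation identity.
  It includes their dimension bound and, by sorting two lists, their splitting criterion.
  Neither the duality theorem of linear programming nor the structure theory of tropical polytopes is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A \emph{Fermat--Weber point} of finitely many \emph{sites} is a point whose total distance from the sites is as small as possible.
On the real line these are the medians, and there is a familiar way to see this.
Pair the smallest site with the largest, the second smallest with the second largest, and so on.
The total distance becomes a constant plus nonnegative terms, and the medians are the points where all those terms vanish.
Here we apply the same kind of argument to the asymmetric tropical distance.

That Fermat--Weber problem was solved by Com\u{a}neci and Joswig \cite{CJ}, who built a consensus method for phylogenetic trees on it.
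Their main result reduces it to a transportation problem, and it comes with three statements about $m$ sites in $\RR^n/\RR\one$.
The Fermat--Weber points form the central covector cell, a bounded polytrope in the tropical convex hull of the sites \cite[Theorem~4]{CJ}.
That cell has dimension less than $\gcd(m,n)$ \cite[Theorem~7]{CJ}.
Its points are the ones which split the sites evenly \cite[Theorem~15]{CJ}.

We give a simpler proof of all of this.
By definition, the central cell contains the barycenter of a product of simplices in its relative interior.
So the barycenter is a positive combination of the vertices of that cell.
With the coefficients of this combination, the total distance is a constant plus nonnegative terms, and these vanish exactly on the central covector cell.
Boundedness, containment in the tropical convex hull, the dimension bound and the splitting inequalities all follow from the row and column sums of the same coefficients.
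For the converse of the splitting criterion we compare two sorted lists.

Section~\ref{sec:covectors} contains only definitions.
The identity, the central cell and the dimension bound are the subject of Section~\ref{sec:fw}.
In Section~\ref{sec:transport} we obtain a Fermat--Weber point from any optimal transportation plan, and we prove the splitting criterion.
There we also make two points in \cite{CJ} precise for degenerate input.

\noindent\textbf{Related work.}
The proof in \cite{CJ} passes through the faces of an auxiliary polyhedron, the envelope.
It imports their correspondence with two polyhedral subdivisions, and the theorem that the bounded covector cells make up the tropical convex hull \cite{DS,ETC}.
The dimension bound is derived there from generic triangulations and facet equations.
The splitting criterion uses a theorem of Tokuyama and Nakano \cite[Theorem~2.2]{TN}, linear programming duality and directional derivatives.
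Cox and Curiel \cite{CC} allow weights; they use the duality between tropical signomials and subdivisions of Newton polytopes, the Cayley trick, and again the theorem on bounded cells.
Sabol, Barnhill, Yoshida and Miura \cite{SBYM} treat a larger family of distances via the duality theory of minimum cost flows; see also \cite{SY}.
Com\u{a}neci \cite{Com} obtains optima in the tropical convex hull for many objective functions from a theory of star-convex sets.
None of these results is used in our proofs.

The elementary devices which remain are classical.
Our identity is the usual formula for a duality gap.
Its consequence in Lemma~\ref{lem:identity} is an instance of the optimality criterion of Durier and Michelot \cite{DM}, which is applied to tropical distances in \cite{SY}.
Barycentric coordinates occur as transportation plans in \cite[Example~8]{CJ}, and as fractional matchings in \cite{CC}.
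The shortest path construction in Theorem~\ref{thm:transport} is standard for network flows \cite[\S9.3]{AMO}, and it is used in \cite{SBYM}.
For the rigidity of potentials on the components of a support graph see \cite{AN}, and for the role of $\gcd(m,n)$ in transportation polytopes see \cite{KW}.
Comparing sorted lists is the usual proof that stochastic dominance orders means.
Our contribution is to show that these few steps replace all the machinery above.

\section{Covector cells}\label{sec:covectors}
\noindent
We spell out the objects which occur in the statements, with the conventions of \cite{CJ}.
Let $n\geq2$, and identify $\RR^n/\RR\one$ with $\cH=\{x\in\RR^n\mid\sum_j x_j=0\}$.
The sites $v_1,\dots,v_m\in\cH$ are the rows of a matrix $V=(v_{ij})$; repetitions are allowed.
Their \emph{$\max$-tropical convex hull} $\tconv^{\max}(V)$ consists of the points with coordinates $\max_i(\lambda_i+v_{ij})$ for some $\lambda\in\RR^m$, taken modulo $\RR\one$.
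A \emph{polytrope} is a nonempty polyhedron in $\cH$ given by inequalities of the form $x_j-x_k\leq c$.
Such inequalities are preserved by adding multiples of $\one$ and by coordinatewise maxima and minima, so a polytrope is tropically convex in both senses.

For $x\in\cH$ we put
\[
  t_i(x) \ := \ \max_{j\in[n]}\,(v_{ij}-x_j)
  \qquad\text{and}\qquad
  s_{ij}(x) \ := \ t_i(x)+x_j-v_{ij} \ \geq \ 0 \enspace .
\]
A subset of $[m]\times[n]$ is viewed as a bipartite graph on $m$ \emph{row nodes} and $n$ \emph{column nodes}.
The \emph{covector} of $x$ is the graph $G(x):=\{(i,j)\mid s_{ij}(x)=0\}$.
For any graph $G$ let
\begin{equation}\label{eq:X}
  \begin{split}
    X(G) \ &:= \ \{x\in\cH\mid G\subseteq G(x)\}\\
           &\phantom{:}= \ \{x\in\cH\mid x_j-x_k\leq v_{ij}-v_{ik}\text{ for all }(i,j)\in G,\ k\in[n]\} \enspace .
  \end{split}
\end{equation}
The sets $X(G(u))$, for $u\in\cH$, are the \emph{covector cells}; they form the covector decomposition $\CovDec(V)$.

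A graph $G$ also defines the polytope $C(G):=\conv\{(e_i,e_j)\mid(i,j)\in G\}$ in the product of simplices $\Delta_{m-1}\times\Delta_{n-1}$.
An affine function on this product has the values $t_i+u_j$ at the vertices $(e_i,e_j)$, for some $t\in\RR^m$ and $u\in\cH$.
Suppose that $t_i+u_j\geq v_{ij}$ for all $i,j$, and let $G$ be the set of pairs with equality.
The polytopes $C(G)$ arising in this way are the cells of the \emph{regular subdivision} $\Sigma(V)$.
If no row node of $G$ is isolated, then $t_i=t_i(u)$ for all $i$, and so $G=G(u)$.
In that case $X(G)$ is the covector cell \emph{dual} to $C(G)$.
Note that it contains $u$.

\section{Fermat--Weber sets}\label{sec:fw}
\noindent
For $a,x\in\cH$ the \emph{asymmetric tropical distance} is $d_\triangle(a,x)=n\max_j(a_j-x_j)$.
Thus the \emph{Fermat--Weber set} $\FW(V)$ is the set of minimizers on $\cH$ of
\[
  f(x) \ := \ \sum_{i\in[m]}d_\triangle(v_i,x) \ = \ n\sum_{i\in[m]}t_i(x) \enspace .
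\]

\begin{definition}
  A \emph{plan} is a nonnegative $m{\times}n$-matrix $y$ with all row sums equal to $n$ and all column sums equal to $m$.
  Its \emph{value} is $\langle V,y\rangle=\sum_{i,j}v_{ij}y_{ij}$, and it is \emph{optimal} if no plan has a larger value.
  Its \emph{support} is the graph $\supp y=\{(i,j)\mid y_{ij}>0\}$.
\end{definition}

Since the row and column sums are positive, the support of a plan has no isolated node.

\begin{lemma}\label{lem:identity}
  For every plan $y$ and every $x\in\cH$ we have
  \begin{equation}\label{eq:identity}
    f(x) \ = \ \langle V,y\rangle+\sum_{i,j}y_{ij}\,s_{ij}(x) \enspace .
  \end{equation}
  If $X(\supp y)$ is nonempty, then $\FW(V)=X(\supp y)$, and $y$ is optimal with value $\min f$.
\end{lemma}

\begin{proof}
  Summing by rows and by columns gives
  \[
    \sum_{i,j}y_{ij}\bigl(t_i(x)+x_j\bigr) \ = \ n\sum_i t_i(x)+m\sum_j x_j \ = \ f(x) \enspace ,
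  \]
  which is \eqref{eq:identity}.
  So the value of any plan $y$ is a lower bound for $f$, and it is attained exactly on $X(\supp y)$.
\end{proof}

\begin{definition}[\cite{CJ}]\label{def:central}
  The \emph{central cell} is the cell of $\Sigma(V)$ whose relative interior contains the barycenter $b=(\tfrac1m\one,\tfrac1n\one)$.
  The \emph{central covector cell} is its dual.
\end{definition}

\begin{theorem}[{\cite[Theorem~4]{CJ}}]\label{thm:cell}
  The Fermat--Weber points are exactly the points of the central covector cell.
  They form a bounded polytrope inside $\tconv^{\max}(V)$.
\end{theorem}

\begin{proof}
  Let $C(G)$ be the central cell.
  A relatively interior point of a polytope is a convex combination of all the vertices with positive coefficients.
  Hence
  \[
    (n\one,m\one) \ = \ mn\cdot b \ = \ \sum_{(i,j)\in G}y_{ij}\,(e_i,e_j) \qquad\text{with } y_{ij}>0 \enspace .
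  \]
  This says that $y$, extended by zeros, is a plan with support $G$.
  In particular, $G$ has no isolated node, and so $G=G(u)$ for some $u\in\cH$.
  As $u\in X(G)$, Lemma~\ref{lem:identity} gives $\FW(V)=X(G)$, which is the central covector cell.

  By \eqref{eq:X} this is a polytrope.
  Every column node lies on an edge of $G$, so \eqref{eq:X} bounds every difference $x_j-x_k$, and $X(G)$ is bounded.
  For the same reason each $x\in X(G)$ satisfies $\min_i s_{ij}(x)=0$ for all $j$.
  That is, $x_j=\max_i\bigl(v_{ij}-t_i(x)\bigr)$, and $x\in\tconv^{\max}(V)$.
\end{proof}

\begin{example}\label{exmp:running}
  The running example of \cite{CJ} has the sites and the plan
  \[
    V^\top=\begin{pmatrix}14&13&11&10&3\\-7&-14&-13&1&-3\\-7&1&2&-11&0\end{pmatrix}
    \quad\text{and}\quad
    y^\top=\begin{pmatrix}3&2&0&0&0\\0&0&0&3&2\\0&1&3&0&1\end{pmatrix} \enspace .
  \]
  Here \eqref{eq:identity} reads $f=72+3s_{11}+2s_{21}+s_{23}+3s_{33}+3s_{42}+2s_{52}+s_{53}$.
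  The only common zero of the seven nonnegative terms is $(9,-6,-3)$.
\end{example}

\begin{theorem}[{\cite[Theorem~7]{CJ}}]\label{thm:dim}
  We have $\dim\FW(V)\leq\gcd(m,n)-1$.
  So for coprime $m$ and $n$ there is only one Fermat--Weber point.
\end{theorem}

\begin{proof}
  Take the plan $y$ with $\FW(V)=X(\supp y)$ from the previous proof, and let $c$ be the number of connected components of its support.
  If a component has row nodes $I$ and column nodes $J$, then summing $y$ over $I\times J$ in two ways gives $n|I|=m|J|$.
  Hence $|J|$ is a positive multiple of $n/\gcd(m,n)$, and thus $c\leq\gcd(m,n)$.

  Two edges $(i,j)$ and $(i,k)$ of $\supp y$ force $x_j-x_k=v_{ij}-v_{ik}$ on $X(\supp y)$.
  So the difference of two Fermat--Weber points is constant on the column nodes of each component.
  The vectors in $\cH$ with that property form a space of dimension $c-1$.
\end{proof}

\begin{remark}
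  The argument also proves the main theorem of Cox and Curiel \cite[Theorem~1.1]{CC}, up to exchanging $\min$ and $\max$.
  For positive weights $w_i$ with sum $m$, replace $f$ by $\sum_i w_i\,d_\triangle(v_i,\cdot)$, the row sums of a plan by $nw_i$, and $b$ by $(\tfrac1m w,\tfrac1n\one)$.
  Lemma~\ref{lem:identity} and Theorem~\ref{thm:cell} hold with the same proofs.
  Conversely, let $X(G(u))$ be any bounded covector cell.
  No column node $j$ of $G(u)$ is isolated, for otherwise increasing $u_j$ would preserve the inequalities in \eqref{eq:X}.
  Put $y_{ij}=m/\deg(j)$ on $G(u)$ and $y_{ij}=0$ elsewhere.
  This is a plan for the positive weights $w_i=\tfrac1n\sum_j y_{ij}$, and by the lemma their Fermat--Weber set is the given cell.
\end{remark}

\section{Transportation}\label{sec:transport}
\noindent
Finding an optimal plan is the \emph{transportation problem} of \cite[\S4]{CJ}.
It has a solution, since the plans form a compact set which contains the all-ones matrix.
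To turn a plan $y$ into a point, we give the arcs of the complete directed graph on $[n]$ the lengths
\[
  \ell_{jk} \ := \ \min\{v_{ij}-v_{ik}\mid i\in[m],\ y_{ij}>0\} \enspace .
\]
By \eqref{eq:X}, the set $X(\supp y)$ is cut out of $\cH$ by the inequalities $x_j-x_k\leq\ell_{jk}$.

\begin{theorem}\label{thm:transport}
  Let $y$ be any optimal plan.
  Then $\langle V,y\rangle=\min f$ and $\FW(V)=X(\supp y)$.
  For each node $j$ there is a shortest walk from $j$ to $n$, of length $p_j$ say, and $(p_1,\dots,p_n)$ represents a Fermat--Weber point.
\end{theorem}

\begin{proof}
  Consider a directed cycle, of length $L$.
  For each of its arcs $(j,k)$ pick a row $i$ which attains the minimum $\ell_{jk}$, and move a small amount $\varepsilon>0$ from $y_{ij}$ to $y_{ik}$.
  All row and column sums are preserved, so the result is a plan, with value $\langle V,y\rangle-\varepsilon L$.
  Hence $L\geq0$.
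  Therefore shortest walks exist, and their lengths satisfy $p_j\leq\ell_{jk}+p_k$.
  The representative of $p$ in $\cH$ thus lies in $X(\supp y)$, and Lemma~\ref{lem:identity} applies.
\end{proof}

In Example~\ref{exmp:running} we get $p=(12,-3,0)$, which equals $(9,-6,-3)$ modulo $\RR\one$.
In general, computing the arc lengths takes $O(mn^2)$ operations.
Then $p$ is found in $O(n^3)$ operations, by starting from $p_j=\ell_{jn}$ and running $n$ rounds of the updates $p_j\leftarrow\min_k(\ell_{jk}+p_k)$.

\begin{corollary}\label{cor:compute}
  A Fermat--Weber point can be computed by solving one $m{\times}n$ transportation problem, followed by $O(mn^2+n^3)$ arithmetic operations and comparisons.
\end{corollary}

For $m\geq n$ the additional work is $O(mn^2)$.
So the running time $O(n^2m\log^2m)$ in \cite[Corollary~16]{CJ}, which is that of the transportation algorithm in \cite{TN}, is unchanged.

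\begin{remark}
  Definition~\ref{def:central} takes for granted, as does \cite{CJ}, that there is exactly one central cell.
  This too follows from Theorem~\ref{thm:transport}, whose proof used only Lemma~\ref{lem:identity}.
  That theorem gives a plan $y$ and a point $u$ with $\supp y\subseteq G(u)$, so $b\in C(G(u))$.
  Hence $b$ is relatively interior to a face of this cell.
  The face is again a cell: to the affine function defining $C(G(u))$ add a small positive multiple of one which vanishes on the face and is positive on the rest of $C(G(u))$.
  For uniqueness, let $C(G)$ and $C(G')$ both be central.
  The proof of Theorem~\ref{thm:cell} gives a point $z$ with $G=G(z)$ and $z\in\FW(V)=X(G')$.
  Thus $G'\subseteq G$, and equality holds by symmetry.
\end{remark}

We turn to the splitting criterion.
For $u\in\cH$ and $J\subseteq[n]$ let $N_u(J)$ be the set of row nodes with a neighbor in $J$ in the graph $G(u)$.
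So $i\in N_u(J)$ means that
\[
  \max_{j\in J}\,(v_{ij}-u_j) \ \geq \ \max_{k\notin J}\,(v_{ik}-u_k) \enspace ,
\]
i.e., that $v_i$ lies in the tropical halfspace denoted $S_J(u)$ in \cite{CJ}.

\begin{definition}[\cite{CJ}]
  The point $u$ \emph{evenly splits} $V$ if $n|N_u(J)|\geq m|J|$ for all $J\subseteq[n]$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem~15]{CJ}}]\label{thm:split}
  The Fermat--Weber points are exactly the points which evenly split $V$.
  The support of an optimal plan is contained in the covector of every Fermat--Weber point.
  It equals the covector of some Fermat--Weber point if and only if it is inclusion-maximal among the supports of optimal plans.
\end{theorem}

\begin{proof}
  Let $u\in\FW(V)$, and let $y$ be an optimal plan.
  Theorem~\ref{thm:transport} gives $\supp y\subseteq G(u)$, which is the second claim.
  So the positive entries of $y$ in the columns $J$ lie in the rows $N_u(J)$.
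  Summing them yields $m|J|\leq n|N_u(J)|$.

  Conversely, suppose that $u$ evenly splits $V$, and let $x\in\cH$.
  Put $\alpha_i=t_i(x)-t_i(u)$ and $\beta_j=u_j-x_j$.
  For $(i,j)\in G(u)$ we have $\alpha_i-\beta_j=s_{ij}(x)\geq0$.
  Form two lists of length $mn$, the first with $n$ copies of each $\alpha_i$ and the second with $m$ copies of each $\beta_j$, and sort both in decreasing order.
  Let $\theta$ be the $r$th entry of the second list, and let $J=\{j\mid\beta_j\geq\theta\}$.
  Then $r\leq m|J|\leq n|N_u(J)|$, and $\alpha_i\geq\theta$ for all $i\in N_u(J)$.
  So the $r$th entry of the first list is at least $\theta$.
  Summing over $r$ gives
  \[
    f(x)-f(u) \ = \ n\sum_i\alpha_i \ \geq \ m\sum_j\beta_j \ = \ 0 \enspace .
  \]

  Finally, the proof of Theorem~\ref{thm:cell} provides a plan, optimal by Lemma~\ref{lem:identity}, whose support $G$ is the covector of a Fermat--Weber point.
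  By the second claim $G$ contains the support of every optimal plan, and it is contained in the covector of every Fermat--Weber point.
  This gives the third claim.
\end{proof}

\begin{remark}
  The maximality condition holds whenever the optimal plan is unique.
  It is not stated in \cite[Theorem~15]{CJ}, but it cannot be dropped.
  For the sites $(1,1,-2)$, $(2,2,-4)$ and $(-1,-1,2)$, the diagonal plan and the plan obtained from it by exchanging the first two rows are both supported in $G(0)$.
  So both are optimal, and neither support is the covector of a Fermat--Weber point.

  Also, in \cite[\S4]{CJ} a point is recovered from the equations $t_i+x_j=v_{ij}$ on $\supp y$.
  If the support is disconnected, the inequalities in \eqref{eq:X} are needed as well, which is why we use shortest walks.
  For the sites $(2,-2)$ and $(1,-1)$ the diagonal plan is optimal, and its equations admit $x=0$.
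  Yet the Fermat--Weber set is given by $2\leq x_1-x_2\leq4$.
\end{remark}

\section{Conclusion}
\noindent
A plan does for tropical medians what the pairing of extreme sites does for medians on the line: it writes the total distance as a constant plus terms which vanish at the optimum.
The central cell supplies such a plan by its definition, and so does any solution of the transportation problem.
No genericity is needed at any step.
This suits the consensus trees of \cite[\S5]{CJ}, where the sites are ultrametrics and ties among the coordinates are unavoidable.

\end{document}
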